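\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title{A short proof of Sambale's theorem\\ on unions of cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Suppose that $n$ cosets in a group $G$ leave a nonempty set $A$ uncovered. Sambale showed that at most $2^n$ left translates of $A$ suffice to cover $G$. We give a proof in a few lines, which treats finite and infinite groups alike. The translates of $A$ are the supports of functions spanning a vector space of dimension at most $2^n$, and any basis chosen from these functions yields the cover. The same basis also settles the case of equality in the resulting bound $|A|\ge|G|/2^n$ for finite groups.
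\end{abstract}

\section{Introduction}

A single coset either fills a finite group or misses at least half of its elements. It is natural to ask what happens for several cosets. Let $C_1,\ldots,C_n$ be cosets of subgroups of a finite group $G$, and assume that some element lies in
\[
	A:=G\setminus(C_1\cup\ldots\cup C_n).
\]
Sambale and T\u{a}rn\u{a}uceanu~\cite{ST} obtained a lower bound for $|A|/|G|$ in terms of $n$ alone. Their conjecture that
\begin{equation}\label{eq:bound}
	|A|\ge\frac{|G|}{2^n}
\end{equation}
became Problem~21.115 of the Kourovka notebook~\cite{Kourovka}. Recently, Sambale~\cite{Sambale} deduced \eqref{eq:bound} from the following theorem, in which $G$ may be infinite. (He also reports that an AI-generated proof of \eqref{eq:bound} was announced on GitHub. I have not seen that proof.)

\begin{Thm}[Sambale]\label{thm:main}
Let $C_1,\ldots,C_n$ be left or right cosets of subgroups of an arbitrary group $G$. If $A:=G\setminus(C_1\cup\ldots\cup C_n)$ is nonempty, then $G=t_1A\cup\ldots\cup t_mA$ for some $m\le2^n$ and some $t_1,\ldots,t_m\in G$.
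\end{Thm}

The number $2^n$ cannot be lowered, because the $n$ hyperplanes $x_i=1$ in $\FF_2^n$ miss only the origin.

The purpose of this note is to simplify the proof of Theorem~\ref{thm:main}. The argument in~\cite{Sambale} first shows that finitely many translates of $A$ cover $G$, by a descent on weighted lists of cosets (Lemmas~5 and~6 there). It then passes to a minimal cover, picks a point covered only once in each translate, and uses these points to prove that certain polynomials are linearly independent (Lemma~4 there). We go in the opposite direction: we start from a basis and observe that it gives a cover. This removes the descent, the minimal cover and the proof of independence. The only tool left is the fact that a spanning set of a vector space contains a basis.

The product \eqref{eq:f} on which the proof rests is not new. Up to sign and the choice of labels for the cosets, it is the quantity $p_y(\alpha_t)$ of~\cite[Section~4]{Sambale}. Expanding such a product into $2^n$ terms to bound a dimension goes back at least to Lov\'asz, Ne\v{s}et\v{r}il and Pultr~\cite{LNP}. Related dimension arguments give the Helly number of Hamming balls~\cite{AJS} and a short proof of the Crittenden--Vanden Eynden theorem on arithmetic progressions~\cite{BBMST}. What we add is to label all cosets at once and to let a basis select the translates.

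This point of view also shortens the proof of the second result of~\cite{Sambale}, which says when \eqref{eq:bound} is attained.

\begin{Thm}[Sambale]\label{thm:equal}
In Theorem~\ref{thm:main}, let $G$ be finite, let $C_i$ be a left coset of $H_i\le G$, and put $K:=H_1\cap\ldots\cap H_n$. Then $|A|=|G|/2^n$ if and only if $A$ is a left coset of $K$ and $|G:K|=2^n$. If this happens, then no two of the $H_i$ coincide.
\end{Thm}

Finally, consider cosets that cover $G$ \emph{irredundantly}, meaning that no proper subfamily covers $G$. Neumann~\cite{Neumann} bounded the indices of the subgroups involved by a doubly exponential function of $n$. The optimal bound was known for abelian groups (see Lettl and Sun~\cite{LS}) and was established for all groups in~\cite{Sambale}. We include its deduction from Theorem~\ref{thm:main} for completeness.

\begin{Thm}[Sambale]\label{thm:index}
If left cosets of subgroups $H_1,\ldots,H_n$ form an irredundant cover of a group $G$, then every $H_i$ has index at most $2^{n-1}$. For each $n\ge1$ this value occurs.
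\end{Thm}

We write $[n]$ for $\{1,\ldots,n\}$.

\section{Translates of the complement}\label{sec:main}

A right coset $Hg$ is a left coset of $g^{-1}Hg$, so we may take each $C_i$ to be a left coset of a subgroup $H_i$. Introduce an indeterminate $X_B$ for every subset $B\subseteq G$, and let $F$ be the field of rational functions over $\QQ$ in these indeterminates. All that matters is that the $X_B$ are distinct elements of a field.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\in G$ define $f_t\colon G\to F$ by
\begin{equation}\label{eq:f}
	f_t(x):=\prod_{i=1}^n\bigl(X_{xH_i}-X_{tC_i}\bigr).
\end{equation}
The $i$-th factor vanishes exactly when $xH_i=tC_i$, that is, when $x\in tC_i$. Hence
\[
	f_t(x)\ne0\iff x\in tA.
\]
Multiplying out \eqref{eq:f} shows that every $f_t$ is an $F$-linear combination of the $2^n$ functions
\[
	e_S\colon G\to F,\qquad x\mapsto\prod_{i\in S}X_{xH_i}\qquad(S\subseteq[n]).
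\]
Therefore the $F$-span $V$ of all the $f_t$ has a basis $f_{t_1},\ldots,f_{t_m}$ with $m\le2^n$.

Let $x\in G$. Since $A\ne\varnothing$, we have $x\in tA$ for some $t\in G$, and so $f_t(x)\ne0$. As $f_t$ is a linear combination of the $f_{t_j}$, there is a $j$ with $f_{t_j}(x)\ne0$. This means $x\in t_jA$.
\end{proof}

For finite $G$ we get $|G|\le m|A|\le2^n|A|$, which is \eqref{eq:bound}. Restricting $t$ to a subset $T\subseteq G$ in the proof shows more generally that any union of left translates of $A$ is already the union of at most $2^n$ of them.

\section{The case of equality}

We keep the notation of Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
A coset of a subgroup of index $2^n$ has $|G|/2^n$ elements, which gives one direction. Now let $|A|=|G|/2^n$. Then equality holds throughout $|G|\le m|A|\le2^n|A|$. So $m=2^n$, and the translates $t_jA$ are pairwise disjoint. Since $V$ has dimension $2^n$ and lies in the span of the $e_S$, the $e_S$ form a basis of $V$. In particular, $e_{\{i\}}\ne e_{\{j\}}$ and thus $H_i\ne H_j$ for $i\ne j$.

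By disjointness, $f_{t_2},\ldots,f_{t_m}$ vanish on $t_1A$. Hence the restrictions to $t_1A$ of the functions in $V$ form a space of dimension one. This space contains the restriction of $e_\varnothing=1$, so it consists of constants. Thus each $e_{\{i\}}\colon x\mapsto X_{xH_i}$ is constant on $t_1A$. It follows that $t_1A$, and with it $A$, lies in a single left coset of $K$. But every $C_i$ is a union of left cosets of $K$, and therefore so is $A$. Consequently $A$ is a left coset of $K$, and $|G:K|=|G|/|A|=2^n$.
\end{proof}

\section{Irredundant covers}

The argument and the example in this section are those of~\cite{Sambale}.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $C_1,\ldots,C_n$ be the cover, with $C_i$ a left coset of $H_i$. The elements missed by the $n-1$ cosets $C_j$ with $j\ne i$ form a nonempty subset of $C_i$. By Theorem~\ref{thm:main}, at most $2^{n-1}$ left translates of $C_i$ cover $G$. These are left cosets of $H_i$, so $|G:H_i|\le2^{n-1}$.

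To attain the bound, cover $\FF_2^{n-1}$ by the $n-1$ hyperplanes $x_i=1$ and the subgroup $\{0\}$ of index $2^{n-1}$. The unit vectors and the origin show that all $n$ cosets are needed.
\end{proof}

\end{document}
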